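\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\MM}{\mathcal M}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{The sharp gap for local boundedness of solutions to\\ nonlocal double phase parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parabolic equation driven by the sum of a fractional $(s,p)$-Laplacian and a fractional $(s',q)$-Laplacian, the latter carrying a bounded measurable coefficient $a(x,y)\ge0$. Here $s,s'\in(0,1)$ and $1<p\le q<\infty$. Let $m=\max\{2,q-1\}$. We prove that all finite energy solutions with bounded tails, for all such $a$, are locally bounded if and only if
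\[
N(2-p)\le msp\qquad\text{and}\qquad (N-1)(q-p)\le m\big(sp+(1-s')q\big),
\]
where the second inequality has to be strict when $q>3$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $\Omega\subset\RR^N$, $N\ge1$, be open and bounded and let $\Omega_T=\Omega\times(0,T)$. This article is about the equation
\begin{align}\label{eq}
\partial_tu+P.V.\int_{\RR^N}&\frac{|u(x,t)-u(y,t)|^{p-2}(u(x,t)-u(y,t))}{|x-y|^{N+sp}}\nonumber\\
&+a(x,y)\frac{|u(x,t)-u(y,t)|^{q-2}(u(x,t)-u(y,t))}{|x-y|^{N+s'q}}\,dy=0\quad\text{in }\Omega_T,
\end{align}
where $s,s'\in(0,1)$, $1<p\le q<\infty$, and $a$ is symmetric and measurable with $0\le a\le M$. Prasad and Tewary \cite{PT} proved that variational solutions with time-independent data are locally bounded when
\begin{equation}\label{old}
p>\frac{2N}{N+2s},\qquad q\le p\,\frac{N+2s}{N},
\end{equation}
provided that the tails are bounded, that is,
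\begin{equation}\label{tail}
u\in L^\infty(0,T;L^{p-1}_{sp}(\RR^N))\cap L^\infty(0,T;L^{q-1}_{s'q}(\RR^N)).
\end{equation}

We treat all local solutions of finite energy, and replace \eqref{old} by a necessary and sufficient condition. Set
\[
\Gamma:=sp+(1-s')q,
\]
and for $m\ge\max\{2,q-1\}$ consider the restrictions
\begin{gather}
N(2-p)\le msp,\label{A}\\
(N-1)(q-p)<m\Gamma,\qquad\text{or}\qquad m=2\ \text{ and }\ (N-1)(q-p)=2\Gamma.\label{B}
\end{gather}
We show that they describe exactly when an $L^\infty_tL^m_x$ bound forces local boundedness. Under \eqref{tail} such a bound is automatic for $m=\max\{2,q-1\}$.

The following heuristic explains \eqref{B}. Suppose that $u\approx H$ in a tube of length one and radius $r$. The $q$-phase conducts along the axis with strength $H^qr^{(1-s')q}$, while the $p$-phase leaks through the wall with strength $H^pr^{-sp}$. So large values can reach the interior when $H^{q-p}r^\Gamma\gg1$, and the $L^m$ bound allows $H^mr^{N-1}\approx1$.

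The proof has two main ingredients. The first is a Caccioppoli inequality for a capacity of the level sets which records half a derivative in time. The second is a family of cut-off functions which are flat wherever the level sets are thick. They are chosen afresh each time a fixed amount of capacity has been spent.

\subsection{Background}
For $a\equiv0$, local boundedness is due to Str\"omqvist \cite{St} and Ding, Zhang and Zhou \cite{DZZ}. Kassmann and Weidner \cite{KW} showed for linear equations that the tails need only be integrable in time. Nonlinear versions are in \cite{KWZ,CN}. Nonlocal double phase equations were introduced in \cite{DFP}. In the stationary case, Byun, Ok and Song \cite{BOS} proved local boundedness for $q\le Np/(N-sp)$; see also \cite{FWZ}. For local parabolic equations the counterpart of \eqref{old} appears in \cite{Si,KO}. We know of no earlier result for \eqref{eq} beyond the gap in \eqref{old}.

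The idea of passing from $N$ to $N-1$ by optimizing a radial cut-off function is due to Bella and Sch\"affner \cite{BS1}, who applied it to linear parabolic problems in \cite{BS2}. Hirsch and Sch\"affner \cite{HS} used it to find the sharp gap for local elliptic functionals. See also the preprint \cite{AT} on the local parabolic double phase equation. Singularities along a line go back to Giaquinta \cite{Gi} and Marcellini \cite{Ma}. We also borrow the absorption of the tail into a function of time from \cite{KW}, and the use of time differences as test functions from Alt and Luckhaus \cite{AL}.

\subsection{Definition}
Write $Df=f(x)-f(y)$ and
\[
d\mu_p=\frac{dx\,dy}{2|x-y|^{N+sp}},\qquad d\mu_q=\frac{a(x,y)\,dx\,dy}{2|x-y|^{N+s'q}}.
\]
The index $l$ runs over the two phases $p$ and $q$. Put
\[
\E_U(f,g)=\sum_l\iint_{U\times U}|Df|^{l-2}Df\,Dg\,d\mu_l,\qquad
\F(f)=\sum_l\frac1l\iint_{\RR^N\times\RR^N}|Df|^l\,d\mu_l,
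\]
and $\E_U(f)=\E_U(f,f)$.

\begin{definition}\label{defsol}
A measurable function $u:\RR^N\times(0,T)\to\RR$ is a \emph{subsolution} of \eqref{eq} if the following holds for every cylinder $B\times I\Subset\Omega_T$. We have $u\in C(\bar I;L^2(B))$,
\begin{equation}\label{finite}
\int_I\E_B(u)\,dt+\int_I\int_{\RR^N}\frac{|u|^{p-1}}{1+|y|^{N+sp}}+\frac{|u|^{q-1}}{1+|y|^{N+s'q}}\,dy\,dt<\infty,
\end{equation}
and
\[
-\int_I\int_Bu\,\partial_t\varphi\,dx\,dt+\int_I\E_{\RR^N}(u,\varphi)\,dt\le0
\]
for all bounded $\varphi\ge0$ with compact support in $B\times I$, $\partial_t\varphi\in L^2$ and $\int_I\E_B(\varphi)\,dt<\infty$. We call $u$ a \emph{solution} if $u$ and $-u$ are subsolutions.
\end{definition}

\begin{definition}
Let $u_0\in W^{s,p}(\RR^N)$ satisfy $u_0|_\Omega\in L^2(\Omega)$ and $\F(u_0)<\infty$. A \emph{variational solution} with datum $u_0$ is a function $u\in C([0,T];L^2(\Omega))$ with $u-u_0\in L^p(0,T;W^{s,p}_0(\Omega))$ such that
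\begin{equation}\label{var}
\int_0^T\Big(\int_\Omega\partial_tv\,(v-u)\,dx+\F(v)-\F(u)\Big)dt\ge\tfrac12\|(v-u)(T)\|_2^2-\tfrac12\|v(0)-u_0\|_2^2
\end{equation}
for all $v$ in the same class with $\partial_tv\in L^2(\Omega_T)$.
\end{definition}

This is the notion of \cite{PT,PT2}, up to constant factors in front of the two phases, which are removed by rescaling $t$ and $a$.

\subsection{Main Results}

\begin{theorem}[Local boundedness]\label{T1}
Let $m\ge\max\{2,q-1\}$ satisfy \eqref{A} and \eqref{B}. Then every subsolution with $u_+\in L^\infty_{\rm loc}(0,T;L^m_{\rm loc}(\Omega))$ is locally bounded above in $\Omega_T$. If the inequalities in \eqref{A} and \eqref{B} are strict, $I=(t_0-2R^{sp},t_0)$ and $B_{2R}(x_0)\times I\Subset\Omega_T$, then
\begin{align}\label{est}
\esssup_{B_{R/2}(x_0)\times(t_0-R^{sp}/2,\,t_0)}u\le{}&C\Big(1+\sup_{t\in I}\fint_{B_{2R}(x_0)}u_+^m\,dx\Big)^{\vartheta}\nonumber\\
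&+C\int_I\int_{|y-x_0|>2R}\frac{u_+^{p-1}}{|y-x_0|^{N+sp}}+\frac{Mu_+^{q-1}}{|y-x_0|^{N+s'q}}\,dy\,dt,
\end{align}
where $C$ and $\vartheta$ depend only on $N,s,s',p,q,m$ and $MR^{sp-s'q}$.
\end{theorem}

\begin{theorem}[Sharpness]\label{T2}
Let $m\ge\max\{2,q-1\}$ and suppose that \eqref{A} or \eqref{B} fails. Then there are a coefficient $a(x,y)\in\{0,1\}$ and a solution $u\ge0$ in $(-1,1)^N\times(0,2)$ which has bounded support, belongs to $L^\infty(0,2;L^m(\RR^N))$, and is not locally bounded.
\end{theorem}

These examples satisfy \eqref{tail}, so the two theorems give a complete classification.

\begin{corollary}[The exact range]
All solutions satisfying \eqref{tail} are locally bounded, for every bounded coefficient $a\ge0$, if and only if \eqref{A} and \eqref{B} hold with $m=\max\{2,q-1\}$.
\end{corollary}

\begin{remark}
This range contains \eqref{old} and admits the critical value $p=2N/(N+2s)$. Since $q-p<m$, condition \eqref{B} holds whenever $\Gamma\ge N-1$. For example, let $p=2$ and $s=s'=1/2$. If $N=3$, then \eqref{old} gives $q\le8/3$, while in fact every $q\ge2$ is allowed. If $N=10$, then \eqref{old} gives $q\le11/5$, while the exact range is $[2,\frac52]\cup(\frac{17+\sqrt{153}}2,\infty)$.
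\end{remark}

\begin{theorem}[Time-independent data]\label{T3}
Let $u$ be a variational solution.
\begin{enumerate}
\item[(i)] If the tail integral in \eqref{finite} is finite, in particular under \eqref{tail}, then $u$ is a solution. Thus Theorem \ref{T1} applies to it.
\item[(ii)] Let $p>2N/(N+2s)$. No tail assumption is needed for local boundedness if $sp\ge N$, or if $sp<N$, $q\le p^*+1$ and $(N-1)(q-p)<p^*\Gamma$, where $p^*=Np/(N-sp)$.
\item[(iii)] Let $p>2N/(N+2s)$, and let $u_\infty$ minimize $\F$ among functions equal to $u_0$ outside $\Omega$. For every $q\ge p$ and $t>0$, the difference $u-u_\infty$ is bounded in $\Omega\times(t,T)$.
\end{enumerate}
\end{theorem}

The examples showing that \eqref{B} is needed have exterior values that vary in time. For time-independent data the range can be larger, by (ii). By (iii) the question then becomes a stationary one, whose optimal range is not determined here.

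\subsection{Plan of the paper}
Section \ref{S2} contains preliminaries, and Section \ref{S3} the Caccioppoli inequality. In Section \ref{S4} we choose the cut-off functions and prove Theorem \ref{T1} when \eqref{B} is strict. Section \ref{S5} treats equality in \eqref{B}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S6} and \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Notations}
We write $B_\rho=B_\rho(0)$, $f_\pm=\max\{\pm f,0\}$, $f(t)=f(\cdot,t)$ and $\bar p=\max\{2,p\}$. The letter $C$ denotes constants depending only on $N$, $M$ and the exponents in play.

\subsection{Function spaces}
The seminorm of $W^{s,p}(\RR^N)$ is given by $[f]^p=\iint|Df|^p|x-y|^{-N-sp}\,dx\,dy$. The subspace $W^{s,p}_0(\Omega)$ consists of the functions vanishing outside $\Omega$. The tail space $L^l_\alpha(\RR^N)$ is defined by $\int|f|^l(1+|x|^{N+\alpha})^{-1}dx<\infty$.

\subsection{Auxiliary Results}

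\begin{lemma}[{\cite[Ch.~I, Lemma 4.1]{DB}, \cite[Lemma 6.1]{Giu}}]\label{iter}
Let $A,b>1$ and $\alpha>0$.
\begin{enumerate}
\item[(i)] If $0\le Y_{n+1}\le Ab^nY_n^{1+\alpha}$ and $Y_0\le A^{-1/\alpha}b^{-1/\alpha^2}$, then $Y_n\to0$.
\item[(ii)] If $Y\ge0$ is bounded on $[\rho_0,\rho_1]$ and $Y(\rho')\le\frac12Y(\rho)+A(\rho-\rho')^{-\alpha}$ whenever $\rho'<\rho$, then $Y(\rho_0)\le c(\alpha)A(\rho_1-\rho_0)^{-\alpha}$.
\end{enumerate}
\end{lemma}

Let $G$ satisfy $\F(G)<\infty$ and $G|_\Omega\in L^2(\Omega)$. If functions on $\Omega$ are extended by $G$, then $\F$ is a proper, convex, lower semicontinuous functional on $L^2(\Omega)$. Its domain contains $G+C_c^\infty(\Omega)$ and is therefore dense. The theory of gradient flows gives the following.

\begin{theorem}[{\cite[Th\'eor\`emes 3.1, 3.2, 3.6]{Br}}]\label{flow}
For each initial value in $L^2(\Omega)$ there is a unique $u\in C([0,\infty);L^2(\Omega))$, locally Lipschitz on $(0,\infty)$, with $-\partial_tu\in\partial\F(u)$ for a.e.\ $t$. The function $\F(u(t))$ is nonincreasing and locally integrable on $[0,\infty)$. The $L^2$ distance between two such trajectories is nonincreasing. If $\F(u(0))<\infty$, then $\partial_tu\in L^2(\Omega_T)$.
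\end{theorem}

We call $u$ a \emph{flow with datum $G$}. For a.e.\ $t$ it satisfies
\begin{equation}\label{EL}
\int_\Omega\partial_tu\,\varphi\,dx+\E_{\RR^N}(u,\varphi)=0
\end{equation}
for all $\varphi\in L^2$ which vanish outside $\Omega$ and have $\F(\varphi)<\infty$.

We also need a known Hardy inequality. We recall its proof by averaging, in the manner of \cite{Dy}.

\begin{lemma}\label{hardy}
Let $sp<N-1$ and let $d(x)$ be the distance from $x$ to a line parallel to the $x_N$-axis. Then $\int|z|^pd^{-sp}dx\le C[z]^p$ for all bounded $z$ with compact support.
\end{lemma}

\begin{proof}
For $\Lambda>1$, average $|z(x)|^p\le2^p|Dz|^p+2^p|z(y)|^p$ over the points $y$ with $\Lambda d(x)<d(y)<2\Lambda d(x)$ and $|y_N-x_N|<\Lambda d(x)$. Multiplying by $d(x)^{-sp}$ and using Fubini's theorem gives
\[
\int|z|^pd^{-sp}dx\le C\Lambda^{sp}[z]^p+C\Lambda^{sp-N+1}\int|z|^pd^{-sp}dy.
\]
The last integral is finite, and is absorbed when $\Lambda$ is large.
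\end{proof}

\section{Caccioppoli inequality}\label{S3}

In Sections \ref{S3}--\ref{S5}, $m\ge\max\{2,q-1\}$ and $u$ is a subsolution with $u_+\in L^\infty_{\rm loc}(0,T;L^m_{\rm loc}(\Omega))$. Passing to $u(x_0+Rx,t_0+R^{sp}t)$ replaces $M$ by $MR^{sp-s'q}$. So we may assume that $B_2\times(-2,0)$ is compactly contained in the domain. Put
\[
f(t)=2^{N+q}\int_{|y|>2}\frac{u_+^{p-1}}{|y|^{N+sp}}+\frac{Mu_+^{q-1}}{|y|^{N+s'q}}\,dy,\qquad v=u-\int_{-2}^tf,
\]
and
\[
K=1+\sup_{-2<t<0}\|v_+(t)\|_{L^m(B_2)},\qquad A(k,\rho,t)=\{x\in B_\rho:v(x,t)>k\}.
\]
Since $v$ is continuous in $L^2$, both $|A(k,\rho,t)|$ and $\|v_+(t)\|_{L^m(B_2)}$ are lower semicontinuous in $t$. Constant upper bounds valid for a.e.\ $t$ therefore hold for all $t$. We write $X\lesssim Y$ for $X\le CK^CY$, and $X\lesssim_\delta Y$ for $X\le C(K/\delta)^CY$. In this section, integrals against $\mu_l$ are over $B_2\times B_2$.

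\begin{lemma}\label{chain}
Let $\varphi(x,z)\ge0$ be bounded, measurable, uniformly Lipschitz in $z$, and zero if $z\le0$ or $|x|\ge1$. Suppose that
\[
|\varphi(x,z)-\varphi(y,z)|\le c\big(|Dg|+|x-y|\log^2(2+|z|)\big)
\]
for some $c$ and some $g$ with $\E_{B_2}(g)<\infty$. Let $\Phi(x,z)=\int_0^z\varphi(x,z')\,dz'$. Then for $-1\le t_1<t_2\le0$,
\[
\int\Phi(x,v)\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\E_{B_2}(v,\varphi(\cdot,v))\,dt\le0.
\]
\end{lemma}

\begin{proof}
Let $(\cdot)_h$ denote convolution in time with an even mollifier, and let $0\le\zeta\in C_c^\infty(t_1,t_2)$. Test with $(\zeta\varphi(\cdot,v_h))_h$. These functions are uniformly bounded and converge to $\zeta\varphi(\cdot,v)$ in $L^1$. Their differences are bounded in $L^l(\mu_l\otimes dt)$. Indeed, $Dv_h$ is bounded there because $\mu_l$ does not depend on $t$, and the logarithmic term is controlled by the $L^2$ norm of $v$. Hence the differences converge weakly. The remaining pairs are handled by \eqref{finite} and dominated convergence. We obtain
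\[
-\iint\zeta'\Phi(x,v)\,dx\,dt+\iint\zeta f\varphi(x,v)\,dx\,dt+\int\zeta\,\E_{\RR^N}(u,\varphi(\cdot,v))\,dt\le0.
\]
Where $\varphi(x,v)>0$ we have $u(x)>0$ and $|x|<1$. So the pairs outside $B_2\times B_2$ contribute at least $-\iint\zeta f\varphi(x,v)$. Now let $\zeta\to\one_{(t_1,t_2)}$.
\end{proof}

\begin{definition}
Let $k\ge1$, $\rho,\tau\in[\frac12,1]$ and $I=(-\tau,0)$. A function $w$ on $\RR^N\times I$ and a measure $\nu$ on $I$ form an \emph{admissible pair} if $\one_{A(k,\rho,t)}\le w(t)\le\one_{A(k/2,1,t)}$ for a.e.\ $t$ and
\begin{equation}\label{adm}
k^{p-2}\int_J[w(t)]^p\,dt+\fint_J\fint_J\|w(t)-w(t')\|_2^2\,dt\,dt'\le\nu(J)
\end{equation}
for all open intervals $J\subset I$. The \emph{capacity} $\CC(k,\rho,\tau)$ is the infimum of the cost $\nu(I)+\esssup_t\|w(t)\|_2^2$ over all admissible pairs.
\end{definition}

The capacity is nondecreasing in $\rho$ and $\tau$. Writing $\CC=\CC(k,\rho,\tau)$, we have
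\begin{equation}\label{FK}
\sup_{t\in I}|A(k,\rho,t)|\le\CC,\qquad \int_I|A(k,\rho,t)|\,dt\lesssim k^{2-p}\min\{\CC,k^{-m}\}^{sp/N}\,\CC.
\end{equation}
The first bound is clear. For the second, a pair of cost at most $2\CC$ has $\|w(t)\|_2^2\le V:=\min\{2\CC,(2K/k)^m\}$. Thus $w(t)\le\frac12$ on at least half of any ball of measure $8V$. Centring such balls at the points of $A(k,\rho,t)$ gives $|A(k,\rho,t)|\le CV^{sp/N}[w(t)]^p$.

Fix $k\ge1$, $0<\delta\le\frac18$, $\frac12\le\rho-\delta<\rho\le1$ and $\tau\in[\frac12,1]$, and let $I=(-\tau,0)$. For $j\ge0$ set
\[
k_j=2^{(j-1)_+}k,\quad \rho_j=\rho-\frac{\delta}{j+1},\quad \delta_j=\rho_{j+1}-\rho_j,\quad A_j(t)=A(k_j,\rho,t),\quad\alpha_j=\int_I|A_j(t)|\,dt.
\]
A \emph{cut-off family} consists of functions $\eta_j(x,t)$ which are radial, nondecreasing in $|x|$ and $(2/\delta_j)$-Lipschitz in $x$, with $\eta_j=0$ for $|x|\le\rho_j$ and $\eta_j=1$ for $|x|\ge\rho_{j+1}$. They are piecewise constant in $t$, with finitely many jump times altogether. Define
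\[
X_j=\int_I\iint_{A_j(t)^2}\frac{|D\eta_j|^q}{|x-y|^{N+s'q}}\,dx\,dy\,dt,\qquad W_j=\sum_{t}\|\eta_j(t+)-\eta_j(t-)\|_\infty|A_j(t)|.
\]
Let $\gamma_0=\min\{1,(1-s)p/N,(1-s')q/N\}$. Since $|A_j(t)|\lesssim k_j^{-m}$, rearrangement gives
\begin{equation}\label{riesz}
\int_{A_j(t)}|x-y|^{(1-s)p-N}+|x-y|^{(1-s')q-N}\,dy\lesssim k_j^{-\gamma_0}\qquad(x\in B_1).
\end{equation}
Finally, $b_j$ stands for $2^j(j+1)^C$, where $C$ may increase from line to line, and
\[
\mathcal I=\frac1k\int_{B_\rho}(v(-\tau)-k)_+\,dx,\qquad \omega(k)=\int_{-1}^0\iint_{\{\max(v(x),v(y))>k\}}|Dv|^q\,d\mu_q\,dt.
\]

\begin{lemma}[Caccioppoli inequality]\label{cacc}
For every cut-off family and every $\theta\in(0,1]$,
\[
\CC((1+\delta)k,\rho-\delta,\tau)\lesssim_\delta\mathcal I+\sum_jb_j\Big[(1+k_j^{p-2-\gamma_0})\alpha_j+\theta k_j^{q-2}X_j+W_j\Big]+\one_{\{\theta<1\}}\frac{\omega(k)}{\theta^{1/(q-1)}k^2}.
\]
\end{lemma}

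Values $\theta<1$ are used only in Section \ref{S5}.

\begin{proof}
Assume that the right-hand side is finite. Let $\psi(z)=\min\{1,(z-1)_+/\delta\}$ and
\[
\phi=k+\sum_j2^jk\,\eta_j,\qquad\xi=\psi(v/\phi),\qquad w=3\xi^2-2\xi^3,\qquad\chi=\frac k\phi\,\xi(1-\xi).
\]
Thus $\phi=k$ on $B_{\rho-\delta}$, and $\phi=2^jk(1+\eta_j)$ for $\rho_j\le|x|\le\rho_{j+1}$. Outside $B_\rho$ we have $\phi=\infty$ and $\xi=0$. In particular, $w$ satisfies the pointwise bounds required for $\CC((1+\delta)k,\rho-\delta,\tau)$.

\medskip\noindent\underline{Step 1: pointwise inequalities.}
By symmetry we consider pairs with $|x|\le|y|$ and $|x|<\rho$, so that $\phi(x)\le\phi(y)$. If both $v(x)$ and $v(y)$ exceed $\phi(x)$, put
\[
\lambda=\min\{1,|D\phi|/\phi(x)\},\qquad R_l=\min\{|D\phi|,v(y)\}^{l-1}\lambda.
\]
Otherwise put $\lambda=R_l=0$. Note that $k^{l-1}\lambda^l\le R_l$. We claim that
\begin{gather}
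\delta|D\xi|\le|Dv|/k+2\lambda,\label{p1}\\
Dv\,D\xi<0\quad\Longrightarrow\quad\delta|D\xi|\le2\lambda\ \text{ and }\ |Dv|\le2\min\{|D\phi|,v(y)\}.\label{p2}
\end{gather}
If $v(y)\le\phi(x)$, then $\xi(y)=0=\psi(v(y)/\phi(x))$. If $v(x)\le\phi(x)$, then $\xi(x)=0=\psi(v(x)/\phi(y))$. In both cases \eqref{p1} holds and $Dv\,D\xi\ge0$. In the remaining case
\[
0\le\psi(v(y)/\phi(x))-\psi(v(y)/\phi(y))\le2\lambda/\delta,
\]
because the difference vanishes unless $v(y)\le2\phi(y)$. This gives \eqref{p1}. If moreover $Dv\,D\xi<0$, then necessarily $v(x)<v(y)$ and $\xi(x)>\xi(y)$. So $D\xi$ is at most the displayed difference. Also there is $c\in[1,2]$ with $c\phi(x)<v(x)<v(y)\le c\phi(y)$. This gives \eqref{p2}.

Let $P_l=|Dv|^{l-1}|D\xi|$, $\theta_p=1$, $\theta_q=\theta$, and
\[
R_p^*=R_p,\qquad R_q^*=\theta R_q+\one_{\{\theta<1\}}\theta^{-\frac1{q-1}}k^{-1}|Dv|^q\one_{\{\max(v(x),v(y))>k\}}.
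\]
For every function $g$ with $|g|\le1$ we have
\begin{align}
P_l-|Dv|^{l-2}Dv\,D\xi&\lesssim_\delta R_l^*,\label{q1}\\
\theta_lk^{l-1}|D\xi|^l&\lesssim_\delta P_l+R_l^*,\label{q2}\\
|Dv|^{l-1}|D(g\chi)|&\lesssim P_l+R_l^*+\theta_lk^{l-1}|Dg|^l.\label{q3}
\end{align}
Inequality \eqref{q2} follows from \eqref{p1}, according to which term on its right is larger. For $\theta_l=1$, \eqref{q1} follows from \eqref{p2}.

For \eqref{q3}, note that $|D(g\chi)|\le|D\xi|$ unless $0<\xi<1$ at both points. In the latter case $v=\phi(1+\delta\xi)$ at both points, so
\[
|D(g\chi)|\le|D\xi|+\frac{k|Dg|+|D\phi|}{\phi(y)},\qquad|Dv|\le\phi(y)|D\xi|+2|D\phi|.
\]
Also $|D\phi|/\phi(y)\le\lambda$ and $|D\phi|<v(y)$, whence $|D\phi|^l/\phi(y)\le R_l$. It follows that $|Dv|^l/\phi(y)\le C(P_l+R_l)$. Young's inequality now gives \eqref{q3} for $\theta_l=1$.

For $\theta_q<1$, both \eqref{q1} and \eqref{q3} follow instead from
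\[
|Dv|^{q-1}z\le\theta^{-\frac1{q-1}}k^{-1}|Dv|^q+\theta k^{q-1}z^q,\qquad z\in\{\lambda,|Dg|\}.
\]

\noindent\underline{Step 2: the energy estimate.}
Put $P(t)=\sum_l\iint P_l\,d\mu_l$, $R(t)=\sum_l\iint R^*_l\,d\mu_l$ and
\[
\MM(t)=\int_{B_\rho}\fint_1^{1+\delta}(v-c\phi)_+\,dc\,dx.
\]
Then $\MM(-\tau+)\le k\mathcal I$ and $\delta k\|w(t)\|_2^2\le6\MM(t)$.

Let $g=g(x)$ satisfy $|g|\le1$ and $\E_{B_2}(g)<\infty$. Between jump times, Lemma \ref{chain} applies with $\varphi(\cdot,v)=\xi+g\chi\ge0$. Its hypothesis holds because $|\nabla\phi|/\phi\le C\delta^{-1}\log^2(2+z)$ wherever $\phi\le z$. The corresponding primitive satisfies
\[
\int\Phi(x,v)\,dx=\MM+\frac{\delta k}6\int gw\,dx.
\]
At a jump time $t$, each of these two terms changes by at most $C\pi(\{t\})$, where $\pi$ is the atomic measure with
\[
\pi(\{t\})=\sum_j2^jk\,\|\eta_j(t+)-\eta_j(t-)\|_\infty|A_j(t)|.
\]
Taking $g=0$ and using \eqref{q1}, we get $d\MM+P\,dt\lesssim_\delta R\,dt+\pi$ in the sense of distributions. Here $R$ is integrable by Step 4. As $\MM\ge0$, it has bounded variation, and the measure $\nu_1=|d\MM|+(P+R)\,dt+\pi$ satisfies
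\begin{equation}\label{nu1}
\sup_I\MM+\nu_1(I)\lesssim_\delta k\mathcal I+\int_IR\,dt+k\sum_j2^jW_j.
\end{equation}
Since $w$ vanishes outside $B_1$, we have $[w]^p\le C\iint|D\xi|^pd\mu_p$. Hence \eqref{q2} gives $k^{p-1}[w]^p\lesssim_\delta P+R$.

\medskip\noindent\underline{Step 3: regularity in time.}
Let $t<t'$ be points of an open interval $J\subset I$ which are not jump times and at which $P+R$ is finite. Take $g=w(t')-w(t)$. By \eqref{q2},
\[
\sum_l\theta_lk^{l-1}\iint|Dg|^ld\mu_l\lesssim_\delta(P+R)(t)+(P+R)(t').
\]
Apply Lemma \ref{chain} between consecutive jump times in $(t,t')$, add the results, and use \eqref{q3}. This yields
\[
k\|w(t')-w(t)\|_2^2\lesssim_\delta\nu_1(J)+|J|\big((P+R)(t)+(P+R)(t')\big).
\]
After averaging over $t$ and $t'$, we see that $w$ and $\nu=C(K/\delta)^C\nu_1/k$ form an admissible pair. Its cost is controlled by \eqref{nu1} divided by $k$.

\medskip\noindent\underline{Step 4: the error term.}
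Consider a pair with $R_l\ne0$, and let $i$ be the least index with $|x|<\rho_i$. Then $v(x),v(y)>\phi(x)\ge k_i$.

If $|y|<\rho_{i+1}$, only $\eta_{i-1}$ and $\eta_i$ contribute to $D\phi$, and
\[
R_l\le\frac{|D\phi|^l}{\phi(x)}\le C\sum_jk_j^{l-1}|D\eta_j|^l\one_{A_j(t)^2}.
\]
For $l=q$ the integral of this is at most $C\sum k_j^{q-1}X_j$. For $l=p$ it is $\lesssim\sum\delta_j^{-p}k_j^{p-1-\gamma_0}\alpha_j$, by \eqref{riesz}.

If $|y|\ge\rho_{i+1}$, then $|x-y|\ge\delta_i$ and $R_l\le v_+(y)^{l-1}\one_{A_i(t)}(x)$. Since $l-1\le m$, these pairs contribute $\lesssim\sum\delta_i^{-N-q}\alpha_i$.

The extra term in $R_q^*$ integrates to $\theta^{-1/(q-1)}\omega(k)/k$. Inserting these bounds in \eqref{nu1} and using $k_j\le2^jk$ proves the lemma.
\end{proof}

If $\eta_j$ is independent of $t$ and affine in $|x|$ on $[\rho_j,\rho_{j+1}]$, then $W_j=0$ and $X_j\lesssim\delta_j^{-q}k_j^{-\gamma_0}\alpha_j$. Since $\alpha_j\lesssim k_j^{-m}$ and $m\ge\max\{2,q-1\}$, the $j$-th bracket in Lemma \ref{cacc} is then
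\begin{equation}\label{affine}
\lesssim\delta_j^{-q}k_j^{-1-\gamma_0}.
\end{equation}
Taking all $\eta_j$ affine, $\rho=\tau=\theta=1$ and $\delta=\frac18$, we obtain a first decay estimate:
\begin{equation}\label{base}
\CC(k,\tfrac78,1)\lesssim k^{-1-\gamma_0}\qquad(k\ge2).
\end{equation}

\section{De Giorgi iteration}\label{S4}

Throughout this section, $\sigma\in(0,1)$ satisfies $(N-1)\sigma\le\Gamma$.

\subsection{Choice of the cut-off functions}

\begin{lemma}\label{cut}
Let $I$ be a bounded open interval and let $w:\RR^N\times I\to[0,1]$ vanish for $|x|\ge1$. Suppose that \eqref{adm} holds with $k=1$, that $\nu(I)\le V$, and that $\|w(t)\|_2^2\le V$ for a.e.\ $t$, where $V>0$. Let $A_t=\{w(t)=1\}$. Then for each $\ve\in(0,1)$ there is a set $Z\subset[0,\infty)$ with $|Z|\le\ve$ such that
\begin{equation}\label{cutest}
\int_I\iint_{A_t^2}\frac{|\eta(|x|)-\eta(|y|)|^q}{|x-y|^{N+s'q}}\,dx\,dy\,dt\le C\Big(\frac V\ve\Big)^\sigma V
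\end{equation}
for every $1$-Lipschitz function $\eta$ with $\eta'=0$ a.e.\ on $Z$.
\end{lemma}

\begin{proof}
It is enough to achieve $|Z|\le C\ve$. The left-hand side of \eqref{cutest} is always at most $C\int_I|A_t|\,dt\le C\int_I[w]^pdt\le CV$. So we may assume $V/\ve<1/16$.

Put $d=\Gamma/\sigma$, so that $d>\Gamma$ and $d\ge N-1$. Define $r<1$ by $r^d=V/\ve$. Let $\ell_n=2^nr$ for $0\le n\le n_*$, where $\ell_{n_*}\in[2,4)$.

\medskip\noindent\underline{Step 1: averages.}
Let $\Pi_n$ be averaging over the cubes of the grid $\ell_n\mathbb Z^N$, which we call the cubes of generation $n$. For $h=2^{-i}|I|$, $i\ge0$, let $E_h$ be averaging over the dyadic subintervals of $I$ of length $h$. By \eqref{adm} and Jensen's inequality, with norms over $\RR^N\times I$,
\begin{equation}\label{avg}
\|w-E_hw\|_2^2\le hV,\qquad\|w-\Pi_nw\|_p^p\le C\ell_n^{sp}V.
\end{equation}
Let $h_n$ be the largest such $h$ with $h\le\ell_n^{sp}$, and let $w_n=\Pi_nE_{h_n}w$. Then $h_n\le h_{n+1}\le Ch_n$ and
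\begin{equation}\label{poinc}
\|w-w_n\|_{\bar p}^{\bar p}\le Ch_nV.
\end{equation}
Indeed, if $h_n>\ell_n^{sp}/2$, this follows from \eqref{avg} and $0\le w\le1$. Otherwise $h_n=|I|$, and $\|w-w_n\|_2^2\le\|w\|_2^2\le|I|V$.

\medskip\noindent\underline{Step 2: exceptional sets.}
With $h_n'=2^{-\lceil nd\rceil}h_n$, define
\begin{gather*}
S_n'=\Big\{x:\sup_t|w_n-w_{n+1}|>\tfrac1{8(n+1)^2}\Big\}\quad(n<n_*),\qquad S'_{n_*}=\emptyset,\\
S_n=\Big\{x:\sup_t|E_{h_n'}w-w_n|>\tfrac14\Big\},\qquad U_n=\Big\{(x,t):|w-E_{h_n'}w|>\tfrac14\Big\}.
\end{gather*}
If $g$ is constant in time on the dyadic intervals of length $h$, then $\int\sup_t|g|^b\,dx\le h^{-1}\|g\|_b^b$. Apply this with $b=\bar p$ to $w_n-w_{n+1}$ and to $E_{h_n}(w-w_n)$. Apply it with $b=2$ to each of the $\lceil nd\rceil$ differences $E_{h/2}w-E_hw$ that add up to $E_{h_n'}w-E_{h_n}w$. Each time, \eqref{avg} or \eqref{poinc} gives the bound $CV$. Consequently
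\[
|S_n'|\le C(n+1)^{2\bar p}V,\qquad|S_n|\le C(n+1)^2V.
\]
Also $|U_n|\le C2^{-nd}\ell_n^{sp}V$, directly by \eqref{avg}.

Call a cube $Q$ of generation $n$ \emph{bad} if $Q\subset S_n'$ or $|Q\cap S_n|>(n+1)^42^{-nd}|Q|$. These cubes have total volume at most $C(n+1)^{-2}2^{nd}V$. Since $\ell_n^{1-N}\le C\ell_n^{-d}=C2^{-nd}\ve/V$, their side lengths add up to at most $C\ve(n+1)^{-2}$. Let $Z$ be the union, over all $n$ and all bad cubes $Q$ of generation $n$, of the intervals $\{|x|:\operatorname{dist}(x,Q)\le\ell_n\}$. Then $|Z|\le C\ve$.

\medskip\noindent\underline{Step 3: the estimate.}
Let $G_n$ be the set of points lying in no bad cube of generation $\ge n$. If $|x-y|\le\ell_n$ and $\eta(|x|)\ne\eta(|y|)$, then $x,y\in G_n$.

Each $S_i'$ is a union of cubes of generation $i$, and $w_{n_*}\le V^{1/2}\le\frac14$. Telescoping therefore gives $w_n<\frac12$ on $G_n\times I$. By \eqref{poinc},
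\begin{equation}\label{thin}
\int_I|A_t\cap G_n|\,dt\le C\ell_n^{sp}V.
\end{equation}
Moreover, if $y\in A_t\cap G_n$, then either $(y,t)\in U_n$ or $y\in S_n\cap G_n$. Hence the set of $(x,y,t)$ with $x,y\in A_t\cap G_n$ and $|x-y|\le\ell_n$ has measure at most
\[
C\ell_n^N|U_n|+C\ell_n^{sp}V\sup_x|S_n\cap G_n\cap B_{\ell_n}(x)|\le C(n+1)^42^{-nd}\ell_n^{N+sp}V.
\]
The integrand in \eqref{cutest} is at most $|x-y|^{(1-s')q-N}$. By \eqref{thin}, the pairs with $|x-y|\le r$ contribute at most $Cr^\Gamma V$. The pairs with $\ell_{n-1}<|x-y|\le\ell_n$ contribute at most $C(n+1)^42^{-n(d-\Gamma)}r^\Gamma V$. These bounds are summable, and $r^\Gamma=(V/\ve)^\sigma$.
\end{proof}

\subsection{Recursive estimates}

\begin{lemma}\label{rec}
In the setting of Lemma \ref{cacc}, let $k\ge2$ and $\rho\le\frac78$. Put $\CC_j=\CC(k_j,\rho,\tau)$ and $V_j=\min\{\CC_j,k_j^{-m}\}$. Then for all $\ve\in(0,\frac12]$ and $\theta\in(0,1]$,
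\begin{align*}
\CC((1+\delta)k,\rho-\delta,\tau)\lesssim_\delta\mathcal I&+\sum_jb_j\Big[(1+k_j^{p-2})\alpha_j+\Big(\ve+\frac\theta\ve k_j^{q-p}V_j^\sigma\Big)\CC_j\Big]\\
&+\one_{\{\theta<1\}}\frac{\omega(k)}{\theta^{1/(q-1)}k^2}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $j$. By \eqref{base}, $\CC_j$ is finite. If $\CC_j=0$, the sets $A_j(t)$ are null and we take $\eta_j$ affine. Otherwise choose an admissible pair $(w,\nu)$ of cost at most $2\CC_j$, and let $V=\min\{2\CC_j,(2K/k_j)^m\}\lesssim V_j$. Then $|A_j(t)|\le\|w(t)\|_2^2\le V$ for a.e.\ $t$.

Define $t_0=-\tau$ and $t_{i+1}=\sup\{t\le0:\nu((t_i,t))\le V\}$. Then $\nu((t_i,t_{i+1}))\le V$, while $\nu((t_i,t_{i+1}])\ge V$ unless $t_{i+1}=0$. This cuts $I$ into at most $4\CC_j/V$ intervals.

On each interval apply Lemma \ref{cut} in the time variable $k_j^{p-2}t$, with $\ve\delta_j$ in place of $\ve$. With the resulting set $Z$ and $\Sigma=[\rho_j,\rho_{j+1}]\setminus Z$, put $\eta_j(x,t)=|\Sigma\cap[0,|x|]|/|\Sigma|$ on that interval. This function is $(2/\delta_j)$-Lipschitz and differs from the affine one by at most $2\ve$. Summing over the intervals,
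\[
W_j\le16\,\ve\,\CC_j,\qquad X_j\lesssim\delta_j^{-q-1}\ve^{-1}k_j^{2-p}V_j^\sigma\,\CC_j.
\]
Use these functions for $j\le n$, and affine ones for $j>n$, in Lemma \ref{cacc}. By \eqref{affine}, the contribution of $j>n$ tends to zero as $n\to\infty$.
\end{proof}

\begin{lemma}\label{small}
Let $\bar m>1$ satisfy $q-p\le\bar m\sigma$ and $N(2-p)\le\bar msp$. There is $C$ with the following property. If $\kappa\ge2$ and
\[
\sup_{k\ge\kappa}k^{\bar m}\CC(k,\tfrac34,1)\le C^{-1}K^{-C},
\]
then $v\le2\kappa$ a.e.\ in $B_{1/2}\times(-\frac12,0)$.
\end{lemma}

\begin{proof}
Let $\varrho_n=\frac12+2^{-n-2}$, $\kappa_0=\kappa$ and $\kappa_{n+1}=(1+2^{-n-3})\kappa_n$, so that $\kappa_n\le2\kappa$. Set
\[
Y_n=\sup_{k\ge\kappa_n}k^{\bar m}\CC(k,\varrho_n,\varrho_n).
\]
This sequence is nonincreasing, and we may assume $0<Y_n\le1$. Fix $k\ge\kappa_n$, $\rho=\varrho_n$ and $\delta=2^{-n-3}$. By \eqref{FK} and the conditions on $\bar m$, for any $\tau\le\varrho_n$,
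\[
(1+k_j^{p-2})\int_{-\varrho_n}^0|A_j(t)|\,dt\lesssim Y_n^{1+sp/N}k_j^{-\bar m},\qquad k_j^{q-p}V_j^\sigma\le Y_n^\sigma.
\]
Note that $\sum b_jk_j^{-\bar m}\le Ck^{-\bar m}$ and $(v-k)_+\le k\sum_j2^j\one_{\{v>k_j\}}$. By averaging, we can therefore choose $\tau\in(\varrho_{n+1},\varrho_n)$ with $\mathcal I\lesssim_\delta Y_n^{1+sp/N}k^{-\bar m}$. Lemma \ref{rec} with $\theta=1$ and $\ve=\frac12Y_n^{\sigma/2}$ gives
\[
Y_{n+1}\le CK^C2^{Cn}Y_n^{1+\min\{\sigma/2,\,sp/N\}}.
\]
By Lemma \ref{iter}(i), $Y_n\to0$. The first bound in \eqref{FK} finishes the proof.
\end{proof}

\subsection{Boundedness estimate}

\begin{proof}[Proof of Theorem \ref{T1} when $(N-1)(q-p)<m\Gamma$]
Since also $q-p<m$, we can take $\sigma>(q-p)/m$. Let $\gamma_1=\min\{\frac12(m\sigma-q+p),\,sp/N\}$.

Apply Lemma \ref{rec} with $\tau=\theta=1$ and $\ve=\frac12k^{-\gamma_1}$. By \eqref{FK}, $k_j^{p-2}\alpha_j\lesssim k^{-\gamma_1}\CC_j$. Estimating $\mathcal I$ and $\alpha_j$ by Chebyshev's inequality, we get
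\[
\CC((1+\delta)k,\rho-\delta,1)\lesssim_\delta\omega_1(k)k^{-m}+k^{-\gamma_1}\sum_jb_j\CC(k_j,\rho,1),
\]
where
\[
\omega_1(k)=\int_{A(k,1,-1)}v(-1)^m\,dx+\int_{-1}^0\int_{A(k,1,t)}v^m\,dx\,dt.
\]
We have $\omega_1\lesssim1$, and $\omega_1(k)\to0$ as $k\to\infty$.

Thus a decay rate $k^{-\gamma}$ with $\gamma>1$ at radius $\rho$ gives the rate $k^{-\min\{m,\gamma+\gamma_1\}}$ at radius $\rho-\delta$. If $\gamma+\gamma_1>m$, it also gives $o(k^{-m})$. Start from \eqref{base} and make $n=\lceil m/\gamma_1\rceil$ steps with $\delta=1/(8n)$. We find
\begin{equation}\label{decay}
\CC(k,\tfrac34,1)\lesssim k^{-m}\quad(k\ge3),\qquad\lim_{k\to\infty}k^m\CC(k,\tfrac34,1)=0.
\end{equation}
By \eqref{A}, Lemma \ref{small} applies with $\bar m=m$ and $\kappa$ large. So $v$, and hence $u$, is bounded above in $B_{1/2}\times(-\frac12,0)$.

If \eqref{A} is strict, we can take $\bar m<m$. Then \eqref{decay} allows $\kappa=CK^C$. Since $v\le u\le v+\int_{-2}^0f$, scaling back gives \eqref{est}.
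\end{proof}

\section{Limit case}\label{S5}

It remains to prove Theorem \ref{T1} when $m=2$ and $(N-1)(q-p)=2\Gamma$. Then $p<q\le3$, so $\sigma=(q-p)/2$ is admissible in Section \ref{S4}, and $k_j^{q-p}V_j^\sigma\le1$.

By the fractional Poincar\'e inequality, $v\in L^{\bar p}(B_1\times(-1,0))$. Hence, for $\tau=1$, the quantity $\mathcal I+\sum b_j(1+k_j^{p-2})\alpha_j$ is $o(k^{-2})$. Also $\omega(k)\to0$, since the energy is finite. Lemma \ref{rec} with $\theta=\ve^2$ yields, for $k\ge2$,
\begin{equation}\label{lim}
\CC((1+\delta)k,\rho-\delta,1)\le c\,\delta^{-c}\Big(\ve\sum_jb_j\CC(k_j,\rho,1)+\ve^{-c}\omega_2(k)k^{-2}\Big).
\end{equation}
Here $\omega_2$ is bounded and tends to zero, and $c\ge1$ may depend on $v$.

For $L\ge1$ put
\[
\varpi(k)=\min\{k^2,Lk^{1+\gamma_0}\},\qquad Y(\rho)=\sup_{k\ge2}\varpi(k)\CC(k,\rho,1).
\]
By \eqref{base}, $Y$ is bounded on $[\frac{13}{16},\frac78]$, and the levels $k\in[2,3]$ contribute an amount bounded independently of $L$. We have $\varpi(k_j)\ge(k_j/k)^{1+\gamma_0}\varpi(k)$ and $\varpi((1+\delta)k)\le2\varpi(k)$. Choosing $\ve$ in \eqref{lim} to be a small multiple of $\delta^c$ therefore gives
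\[
Y(\rho-\delta)\le\tfrac12Y(\rho)+c'\delta^{-c'},
\]
with $c'$ independent of $L$. Apply Lemma \ref{iter}(ii) and let $L\to\infty$. This shows that $k^2\CC(k,\frac{13}{16},1)$ is bounded for $k\ge2$.

Now use \eqref{lim} once more, with $\rho=\frac{13}{16}$ and $\delta=\frac1{16}$. We get $\limsup_{k\to\infty}k^2\CC(k,\frac34,1)\le c''\ve$ for every $\ve\in(0,\frac12]$, so the limit is zero. Lemma \ref{small} with $\bar m=2$ completes the proof of Theorem \ref{T1}.\qed

\section{Counterexamples}\label{S6}

In this section we prove Theorem \ref{T2}. Let $\Omega=(-1,1)^N$, and let $\|\cdot\|_2$ be the norm of $L^2(\Omega)$.

\begin{lemma}\label{comp}
Let $u$ be a flow, and let $g=g(x)$ be bounded and Lipschitz with $Dg=0$ $\mu_q$-a.e. Let $z$ be $(u-g)_+$ or $(u-g)_-$, and suppose that $z=0$ outside $\Omega$. Then for a.e.\ $t$,
\[
\frac d{dt}\|z\|_2^2+\frac1C[z]^p+\iint|Dz|^qd\mu_q\le C\int_{\{z>0\}}\int_{\RR^N}\frac{|Dg|^p}{|x-y|^{N+sp}}\,dy\,dx.
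\]
\end{lemma}

\begin{proof}
By symmetry let $z=(u-g)_+$, and use it in \eqref{EL}. If $Dz>0$, then $Du\ge Dz-|Dg|$. Distinguishing whether or not $Dz\ge2|Dg|$, we find $|Du|^{p-2}Du\,Dz\ge2^{1-p}|Dz|^p-C|Dg|^p$. Also $|Du|^{q-2}Du\,Dz\ge|Dz|^q$ holds $\mu_q$-a.e. Pairs with $Dz=0$ contribute nothing.
\end{proof}

For $k\ge0$ put $y_k(t)=\|(u(t)-k)_+\|_2$. By Lemma \ref{comp}, flows with nonnegative datum preserve nonnegativity, and $y_k$ is nonincreasing along flows with datum $0$. For $u\ge0$ and $m>2$,
\begin{equation}\label{layer}
\int_\Omega u(t)^m\,dx=c_m\,\mathcal N(t)^2,\qquad\text{where}\quad\mathcal N(t)^2=\int_0^\infty y_k(t)^2k^{m-3}\,dk.
\end{equation}

\subsection{Subcritical case}
Suppose that \eqref{A} fails, and take $a\equiv0$. Let
\[
G_n=H_n\min\{1,(2-|x|/r_n)_+\},\qquad H_n=2^{-n}r_n^{-N/m}.
\]
Since $N(2-p)>msp$, we can choose $r_n\le\frac14$ so small that $H_n\ge n$ and $H_n^{2-p}r_n^{sp}\ge n$. Let $u$ be the flow with datum $0$ and initial value $\sum G_n\in L^m(\Omega)$. Its $L^m$ norm is nonincreasing, and it is a solution by \eqref{EL}. Lemma \ref{comp} gives
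\[
\|(u(t)-G_n)_-\|_2^2\le Ct\,H_n^pr_n^{N-sp}\le\frac{Ct}n\,H_n^2r_n^N.
\]
For large $n$ and all $t<2$, it follows that $u(t)>H_n/2$ on a subset of $B_{r_n}$ of positive measure. So $u$ is not locally bounded.

\subsection{Large gap}
Suppose that \eqref{A} holds and \eqref{B} fails. Then $N\ge2$. Increasing $m$ if necessary, we may assume
\[
(N-1)(q-p)=m\Gamma,\qquad m>2.
\]
Since $q-p<m$, we have $sp<\Gamma<N-1$.

\medskip\noindent\underline{Step 1: construction.}
Let $L\ge1$ be a constant to be fixed in Step 3. Constants $C$ do not depend on it. Given $H_n$, define $r_n$, $\tau_n$ and $e_n$ by
\[
H_n^{q-p}r_n^\Gamma=L,\qquad\tau_n=H_n^{2-p}r_n^{sp},\qquad e_n=H_n^2r_n^{N-1}.
\]
Then $H_n^{m-2}e_n=H_n^mr_n^{N-1}=L^{(N-1)/\Gamma}$. As $H_n\to\infty$, both $r_n$ and $e_n$ tend to zero, and so does $\tau_n$ by \eqref{A}.

Put $\theta_n=2^{-n}$, $\Lambda_n=2\exp(\theta_n^{-2})$ and $H_1=0$. For $n\ge2$ choose $H_n$ so large that
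\begin{equation}\label{choice}
\theta_nH_n\ge2H_{n-1}+1,\qquad e_n\le\theta_n^{2p},\qquad\Lambda_nr_n\le\theta_n/8,\qquad\Lambda_n^{sp}\tau_n\le\theta_n^{2p+1}.
\end{equation}
Let $d_n(x)$ be the distance to the line through $(\theta_n,0,\dots,0)$ parallel to the $x_N$-axis. The sets $\{d_n\le\Lambda_nr_n\}$ are pairwise disjoint. Define
\begin{gather*}
T_n=\{d_n<r_n,\ |x_N|<2\},\qquad a=\sum_{n\ge2}\one_{T_n\times T_n},\\
G_n=H_n\min\{1,(2-d_n/r_n)_+\}\min\{1,(3-|x_N|)_+\}.
\end{gather*}
Each $G_n$ is constant on every tube $T_i$, so $DG_n=0$ $\mu_q$-a.e. Moreover
\[
\|G_n\|_2^2+\tau_n[G_n]^p\le Ce_n.
\]

Let $t_n=1-\theta_n$ and $J_n=(t_n,t_n+\tau_n)$. Put $G(t)=G_n$ for $t\in J_n$, and $G(t)=0$ at all other times. Start with $u=0$ on $[0,t_2]$, and follow the flow with datum $G(t)$ on each successive interval. This defines $u$ for $t<1$. Lemma \ref{comp}, with $g$ constant and with $g=G_n+k$, gives
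\begin{equation}\label{yk}
0\le u(t)\le H_n,\qquad y_k(t)\le y_k(t_n)+Ce_n^{1/2}\one_{\{k<H_n\}}\qquad(t_n\le t\le t_{n+1}).
\end{equation}
In particular $y_0\le C$.

\medskip\noindent\underline{Step 2: finite energy and continuity at $t=1$.}
The subdifferential inequality gives $\frac12\frac d{dt}\|u-G\|_2^2+\F(u)\le\F(G)$ on each interval. Hence
\[
\int_{t_n}^{t_{n+1}}\F(u)\,dt\le\tfrac12y_0(t_n)^2-\tfrac12y_0(t_{n+1})^2+Ce_n^{1/2},
\]
and so $\int_0^1\F(u)\,dt\le C$.

Let $u_n$ be the flow with datum $0$ which starts from $u(t_n)$ at time $t_n$. It also has $\int_{t_n}^1\F(u_n)\,dt\le C$. On $J_n$, test the difference of the two equations with $z=u-u_n-G_n$. By monotonicity,
\[
\frac d{dt}\|z\|_2^2\le C\big([u]^{p-1}+[u_n]^{p-1}\big)[G_n].
\]
H\"older's inequality gives $\|u-u_n\|_2\le Ce_n^{1/(2p)}\le C\theta_n$ on $J_n$. By contraction the same bound holds on $[t_n,t_{n+1}]$, and $\|u_{n+1}-u_n\|_2\le C\theta_n$ for $t\ge t_{n+1}$. Summing, $\|u-u_n\|_2\le C\theta_n$ on $[t_n,1)$.

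As $u_n$ is continuous at $t=1$, the limit of $u(t)$ as $t\uparrow1$ exists in $L^2(\Omega)$. We continue $u$ to $[1,2]$ by the flow with datum $0$. Then $u\in C([0,2];L^2(\Omega))$ has finite energy. Integrating \eqref{EL} by parts on each interval and summing gives the weak formulation in Definition \ref{defsol}.

\medskip\noindent\underline{Step 3: $u$ is not locally bounded.}
We drop the index $n$. Lemma \ref{comp} for $z=(u-G_n)_-$ gives $\int_J\iint|Dz|^qd\mu_q\,dt\le Ce$. For $1\le i\le3/r$, let $z_i$ be the mean of $z$ over
\[
Q_i=\{d<r,\ 2-ir<x_N<2-(i-1)r\}\subset T_n.
\]
Then $z_1=0$, and Jensen's inequality gives $|z_{i+1}-z_i|^q\le Cr^{s'q-N}\iint_{Q_i\times Q_{i+1}}|Dz|^qd\mu_q$. By H\"older's inequality for the sum,
\[
\int_Jz_i^q\,dt\le Cr^{1-q+s'q-N}e=CH^2r^{-(1-s')q}.
\]
Take a piece $Q_i$ contained in $[-\frac12,\frac12]^N$. If $u\le H/2$ a.e.\ in $Q_i\times J$, then $z_i\ge H/2$ on $J$. This gives $\tau H^q\le CH^2r^{-(1-s')q}$, that is, $L\le C$. We fix $L$ larger than this constant. Then $u$ is essentially unbounded on $[-\frac12,\frac12]^N\times[\frac34,1]$.

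\medskip\noindent\underline{Step 4: the $L^m$ bound.}
By \eqref{yk}, each pulse may raise the $L^m$ norm by a fixed amount. We show that it decays before the next pulse begins.

Keep dropping the index $n$, and let $A_t=\{x\in\Omega:u(x,t)>\theta H\}$. For $z=(u-G(t)-H_{n-1})_+$, Lemma \ref{comp} and \eqref{yk} give $\int_{t_n}^{t_{n+1}}[z]^pdt\le Ce$. On $A_t$ we have $z+G(t)\ge\theta H/2$. Lemma \ref{hardy}, applied to $z+G(t)$, yields
\begin{equation}\label{hd}
\int_{t_n}^{t_{n+1}}\int_{A_t}d^{-sp}\,dx\,dt\le C(\theta H)^{-p}e.
\end{equation}
Next let
\[
g=\theta H+H\min\big\{1,\big(1-\theta^2\log\tfrac d{2r}\big)_+\big\}.
\]
Then $g\ge G_n$, $g=\theta H$ where $d\ge\Lambda r$, and $g$ is constant on every tube. By scaling,
\[
\int_{\RR^N}\frac{|Dg|^p}{|x-y|^{N+sp}}\,dy\le(\theta^2H)^p\int_{\RR^N}\frac{|\log(d(x)/d(y))|^p}{|x-y|^{N+sp}}\,dy=C(\theta^2H)^pd(x)^{-sp}.
\]
Since $u(t_n)\le g$, Lemma \ref{comp} and \eqref{hd} give $\|(u-g)_+\|_2^2\le C\theta^pe$ on $[t_n,t_{n+1}]$.

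The interval $(t_n+\tau,t_{n+1})$ has length at least $\theta/4$. By \eqref{hd} and \eqref{choice}, it contains a time $t$ with
\[
H^2|A_t\cap\{d<\Lambda r\}|\le C\theta^{-p-1}\Lambda^{sp}\tau e\le C\theta^pe.
\]
Together these bounds give $y_{\theta H}(t_{n+1})^2\le y_{\theta H}(t)^2\le C\theta^pe$.

Use this estimate for $\theta H\le k<H$, and \eqref{yk} for the other levels. Minkowski's inequality in \eqref{layer}, together with $H^{m-2}e=L^{(N-1)/\Gamma}$, gives
\[
\mathcal N(t_{n+1})\le\mathcal N(t_n)+C_L\big(\theta_n^{(m-2)/2}+\theta_n^{p/2}\big),\qquad\sup_{[t_n,t_{n+1}]}\mathcal N\le\mathcal N(t_n)+C_L.
\]
So $\mathcal N$ is bounded on $[0,1)$. It is bounded on $[1,2]$ by Fatou's lemma and the monotonicity of $y_k$. Outside $\Omega$ we have $u=G(t)$, and $\int G_n^m\,dx\le C_L$. Thus $u\in L^\infty(0,2;L^m(\RR^N))$, with bounded support. In particular the tails are bounded and $u$ is a solution. This proves Theorem \ref{T2}.\qed

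\section{Time-independent data}\label{S7}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Let $v$ be the flow with datum and initial value $u_0$. It is admissible in \eqref{var}, and for it the right-hand side is nonnegative. Since $-\partial_tv\in\partial\F(v)$ and $\F$ is strictly convex, the integrand on the left is nonpositive, and negative unless $u(t)=v(t)$. Hence $u=v$, and (i) follows from \eqref{EL}.

(ii) We have $\F(u(t))\le\F(u_0)$, so $u\in L^\infty(0,T;W^{s,p}(\RR^N))$. By the Sobolev embedding, $u\in L^\infty(0,T;L^m(\RR^N))$ for $m=p^*>2$ if $sp<N$, and for all large $m$ otherwise. As $m\ge q-1$, \eqref{tail} holds. Theorem \ref{T1} applies to $\pm u$ with this $m$.

(iii) Choose $b>\bar p$ with $W^{s,p}_0(\Omega)\subset L^b(\Omega)$. The minimizer $u_\infty$ exists by the direct method, and is a stationary flow. Let $z_k=(\pm(u-u_\infty)-k)_+$ for $k\ge0$, and $y_k=\|z_k\|_2$. Testing the difference of the two equations with $z_k$ gives
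\[
\frac d{dt}y_k^2+c\iint(|Du|+|Du_\infty|)^{p-2}|Dz_k|^2d\mu_p\le0.
\]
Therefore $\frac d{dt}y_k^2+c[z_k]^{\bar p}\le0$. For $p<2$ this uses H\"older's inequality, and $c>0$ depends on $\F(u_0)$. For $k'>k$, the H\"older, Sobolev and Chebyshev inequalities give
\[
y_{k'}\le c'[z_k]\Big(\frac{y_k}{k'-k}\Big)^{1-2/b}.
\]
For $t<t'$, evaluate this at a time in $(t,t')$ where $[z_k]^{\bar p}$ does not exceed its mean. Since all $y_k$ are nonincreasing,
\[
y_{k'}(t')\le c''(t'-t)^{-1/\bar p}(k'-k)^{-(1-2/b)}y_k(t)^{1+2/\bar p-2/b}.
\]
Apply Lemma \ref{iter}(i) along the levels $(1-2^{-n})\kappa$ and the times $(1-2^{-n})t$, with $\kappa$ large. It shows that $y_\kappa$ vanishes from time $t$ on.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AT} K. Adimurthi, V. Tewary, An optimal boundedness result for weak solutions of double phase quasilinear parabolic equations, arXiv:2011.04373.
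\bibitem{AL} H. W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983).
\bibitem{BS1} P. Bella, M. Sch\"affner, Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations, Comm. Pure Appl. Math. 74 (2021).
\bibitem{BS2} P. Bella, M. Sch\"affner, Non-uniformly parabolic equations and applications to the random conductance model, arXiv:2009.11535.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BOS} S.-S. Byun, J. Ok, K. Song, H\"older regularity for weak solutions to nonlocal double phase problems, J. Math. Pures Appl. 168 (2022).
\bibitem{CN} S. Ciani, K. Nakamura, Nonlocal parabolic De Giorgi classes, arXiv:2508.16247.
\bibitem{DFP} C. De Filippis, G. Palatucci, H\"older regularity for nonlocal double phase equations, J. Differential Equations 267 (2019).
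\bibitem{DB} E. DiBenedetto, \emph{Degenerate Parabolic Equations}, Springer, 1993.
\bibitem{DZZ} M. Ding, C. Zhang, S. Zhou, Local boundedness and H\"older continuity for the parabolic fractional $p$-Laplace equations, Calc. Var. Partial Differential Equations 60 (2021).
\bibitem{Dy} B. Dyda, A fractional order Hardy inequality, Illinois J. Math. 48 (2004).
\bibitem{FWZ} Y. Fang, M. Weidner, C. Zhang, On Harnack inequalities for nonlocal double phase problems, arXiv:2612.33862.
\bibitem{Gi} M. Giaquinta, Growth conditions and regularity, a counterexample, Manuscripta Math. 59 (1987).
\bibitem{Giu} E. Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.
\bibitem{HS} J. Hirsch, M. Sch\"affner, Growth conditions and regularity, an optimal local boundedness result, Commun. Contemp. Math. 23 (2021).
\bibitem{KW} M. Kassmann, M. Weidner, The parabolic Harnack inequality for nonlocal equations, arXiv:2303.05975.
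\bibitem{KO} B. Kim, J. Oh, Local boundedness for solutions to parabolic double phase problems, arXiv:2604.14544.
\bibitem{KWZ} T. Kumagai, J. Wang, M. Zhang, Local boundedness of solutions to parabolic equations associated with fractional $p$-Laplacian type operators, arXiv:2412.03770.
\bibitem{Ma} P. Marcellini, Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions, J. Differential Equations 90 (1991).
\bibitem{PT} H. Prasad, V. Tewary, Local boundedness of variational solutions to nonlocal double phase parabolic equations, J. Differential Equations 351 (2023); arXiv:2112.02345.
\bibitem{PT2} H. Prasad, V. Tewary, Existence of variational solutions to nonlocal evolution equations via convex minimization, ESAIM Control Optim. Calc. Var. 29 (2023), no.~2.
\bibitem{Si} T. Singer, Local boundedness of variational solutions to evolutionary problems with non-standard growth, NoDEA 23 (2016).
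\bibitem{St} M. Str\"omqvist, Local boundedness of solutions to non-local parabolic equations modeled on the fractional $p$-Laplacian, J. Differential Equations 266 (2019).
\end{thebibliography}

\end{document}
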